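\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,hyperref}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\title{Illumination in Rational Billiards\\ by Way of Correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wolecki's finiteness theorem for non-illuminating and
boundedly blocked pairs of points, for every rational polygon that is not
right-angled. Its only deep input is the orbit closure theorem of Eskin,
Mirzakhani and Mohammadi. No earlier result on illumination or blocking is
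used. For right-angled polygons the original argument has a gap. There we prove
the illumination statement for simply connected tables, and show that it is
false for a square with five slits. The rest of the right-angled case is not
settled here.
\end{abstract}

\section{Introduction}

Light a candle in a room with mirrored walls. Straus asked in the 1950s whether
some spot can remain dark. It can: Penrose and Penrose \cite{Pen} gave a room
with curved walls, and Tokarsky \cite{Tok} a polygonal one. The smallest rooms
of Tokarsky's kind are classified in \cite{dWT}. These polygons belong to the
first of the following two classes.

\begin{definition}
A polygon is \emph{rational} if the lines of any two edges are parallel or meet
at an angle in $\QQ\pi$. It is \emph{right-angled} if any two edges are
parallel or perpendicular.
\end{definition}

Polygons may have holes. Billiard trajectories stop at vertices, and all pairs
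$(A,B)$ below consist of points that are not vertices. A \emph{blocking set}
for $(A,B)$ is a finite set, containing neither point, that meets every
trajectory from $A$ to $B$. We write $BC(A,B)$ for the least size of such a
set, or $\infty$ if there is none. The points \emph{do not illuminate each
other} if $BC(A,B)=0$. The same terms apply to straight paths on a translation
surface. Such a surface is a \emph{torus cover} if it admits a branched
translation covering map to a flat torus.

Leli\`evre, Monteil and Weiss \cite{LMW} described the pairs with $BC\le n$ on
any translation surface, and proved that all pairs are blocked only on torus
covers. Apisa and Wright \cite{AW} proved that on other surfaces each point is
blocked from finitely many points. They also showed that a rational polygon
without holes or slits has finitely many blocked pairs, unless it is
right-angled or unfolds to a torus cover. From these works Wolecki
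\cite[Theorem 1.2]{Wol} derived the following theorem, which he states without
excluding right-angled polygons.

\begin{theorem}\label{thm:main}
Let $Q$ be a rational polygon with connected interior that is not right-angled,
and let $M$ be its unfolding.
\begin{enumerate}[label=(\roman*)]
\item The set of pairs in $Q$ that do not illuminate each other is finite.
\item The set $\{(A,B): BC(A,B)\le n\}$ is finite for all $n>0$ if and only if
$M$ is not a torus cover.
\end{enumerate}
\end{theorem}

The known proof starts from the orbit closure theorem of Eskin, Mirzakhani and
Mohammadi \cite{EMM} and needs two further bodies of work. Through \cite{LMW}
it uses Monteil's theorem on pure periodicity \cite{Mon2} and Wright's theorems
on cylinder deformations \cite{Wri}. Through \cite{AW} it uses the finiteness
theorem of Eskin, Filip and Wright \cite{EFW}. We keep \cite{EMM} and dispense
with all of these.

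Two observations make this possible. First, once the blocking points are
marked, blocking just means that a saddle connection is absent, which is
plainly a closed invariant condition. Second, if $x$ is blocked from a moving
point $y$, then some blocking point follows $y$ at a slower speed. This gives a
correspondence of $M$ with unequal degrees, and a few lines of Hodge theory
show that $M$ covers a torus.

The exclusion of right-angled polygons needs an explanation. The proof of
\cite[Lemma 2.9]{Wol} considers two equations $ax+by=u$ and $a'\bar x+b'y=w$ in
$(x,y)\in\CC^2$, with nonzero real coefficients. From infinitely many common
solutions it infers that the real system has rank $2$. But when
$b'/a'=\pm b/a$ the rank is $3$, and the solutions can fill a real line. For
right-angled polygons this really happens. In the next statement a \emph{slit}
is a two-sided mirror whose endpoints count as vertices. Both the unfolding and
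the argument of \cite{Wol} apply unchanged to tables with slits.

\begin{theorem}\label{thm:right}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item In a right-angled polygon with simply connected interior, the set of
pairs that do not illuminate each other is finite.
\item There is a right-angled polygon with slits, with connected interior, in
which this set is infinite.
\end{enumerate}
\end{theorem}

So the illumination statement holds for every simple rational polygon. Our
proof of ``only if'' in Theorem \ref{thm:main}(ii) also covers right-angled
polygons. In two respects we fall short of the statement printed in \cite{Wol}.
For right-angled polygons we neither prove nor refute the ``if'' in (ii), nor
part (i) when there are holes but no slits. Because of the gap, \cite{Wol} does
not establish these cases either.

\subsection*{Acknowledgements}
Applying \cite{EMM} to surfaces with marked points is the method of \cite{LMW},
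and Corollary \ref{cor:curves} is a form of their Theorem 11. Playing a
symmetry of $M$ against the reality of slopes is the idea of \cite{Wol}, where
Apisa is thanked for input. We use a rotation in place of a reflection, as
\cite{AW} also does. Lemma \ref{lem:analytic} could be deduced from Filip's
algebraicity theorem \cite{Fil}, and Lemmas \ref{lem:torus} and \ref{lem:point}
are versions of \cite[Theorem 2.8 and Corollary 3.8]{AW}. What is offered here
is their direct proofs. Comparing degrees and Hodge structures along a
correspondence is a standard device, see \cite{Bel,Kri}. Blocking by midpoints
is classical, see \cite{Mon1}.

\section{Blocked Pairs in Rational Billiards and Translation Surfaces}

We recall the unfolding from \cite{MT}. The linear parts of the reflections in
the edges of $Q$ generate a finite group $\Gamma$. Gluing $|\Gamma|$ copies of
$Q$ gives a compact connected Riemann surface $M$ with a holomorphic $1$-form
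$\omega$, which we scale to have area one. There is a projection
$\pi\colon M\to Q$ whose fibers are the orbits of an action of $\Gamma$. The
rotation $\rho\in\Gamma$ through an angle $\phi$ acts holomorphically, with
$\rho^*\omega=e^{i\phi}\omega$. Let $\Sigma\subset M$ be the preimage of the
vertices. Billiard trajectories are the projections of straight paths in
$M\setminus\Sigma$.

\begin{definition}
Let $\lambda\in\CC\setminus\{0\}$. A \emph{curve of slope $\lambda$} is an
irreducible compact complex curve in $M\times M$ on which the two coordinates
$x,y$ satisfy $y^*\omega=\lambda\,x^*\omega$.
\end{definition}

Both coordinates are nonconstant on such a curve. Curves of different slopes
are distinct, so they meet in a finite set.

\begin{definition}
Let $m\ge0$ and $r=m+2$. Let $M^{(r)}\subset M^r$ be the set of $r$-tuples of
distinct points of $M\setminus\Sigma$. We denote by $D_m$ the set of
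$(x,y,b_1,\dots,b_m)\in M^{(r)}$ such that $\{b_1,\dots,b_m\}$ is a blocking
set for $(x,y)$.
\end{definition}

We use two facts from dynamics. Here $a_t=\operatorname{diag}(e^t,e^{-t})$ and
$r_\theta$ is the rotation through $\theta$.

\begin{proposition}\label{prop:dyn}
Let $\HH$ be a stratum of area one translation surfaces, possibly with marked
points.
\begin{enumerate}[label=(\alph*)]
\item \textup{(\cite[Theorem 2.2]{EMM})} In local period coordinates, the cone
over a closed $SL(2,\RR)$-invariant subset of $\HH$ is a finite union of
complex linear subspaces defined over $\RR$.
\item \textup{(\cite{EM,Ath})} There is a compact $K\subset\HH$ such that for
each $p\in\HH$ and all sufficiently large $t$, we have $a_tr_\theta p\in K$ for
at least half of the angles $\theta$.
\end{enumerate}
\end{proposition}

Part (b) is Markov's inequality applied to the function of
\cite[Proposition 2.13]{EMM} for the empty submanifold. We also use basic facts
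on complex analytic sets \cite{Chi}, and Bishop's extension theorem \cite{Bis}:
\emph{if $E$ is an analytic subset of a compact Hermitian manifold $Y$, and $A$
is a pure-dimensional analytic subset of $Y\setminus E$ of finite volume, then
$\overline A$ is analytic in $Y$.}

\begin{lemma}\label{lem:analytic}
The set $D_m$ is closed in $M^{(r)}$, and in flat coordinates it is locally a
finite union of complex affine subspaces with directions defined over $\RR$.
Its closure $\overline{D_m}$ is an analytic subset of $M^r$.
\end{lemma}

\begin{proof}
Marking the entries of $z\in M^{(r)}$ gives a point $(M,z)$ of a stratum $\HH$.
We have $z\in D_m$ exactly when no saddle connection of $(M,z)$ joins the first
two entries. Saddle connections survive small deformations and the action of
$SL(2,\RR)$, so this condition defines a closed invariant subset of $\HH$. As
period coordinates at $(X,z)\in\HH$ we may take periods of $X$ together with
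flat coordinates of the entries of $z$. The first assertion now follows from
Proposition \ref{prop:dyn}(a) by fixing $X=M$.

For the second we bound the volume. Write $D_m(X)$ for the analogue of $D_m$ on
a surface $X$. A \emph{slice} of $D_m(X)$ is a subset obtained by prescribing
the entries indexed by some $I\subset\{1,\dots,r\}$, possibly empty. In a small
period chart a slice is cut out by affine equations, up to the finite orbifold
group. So each of the finitely many linear subspaces in the chart contributes
boundedly many isolated points to it. Covering $K$ by finitely many charts, we
find $d$ such that any slice, for any $X$, has at most $d$ isolated points $z$
with $(X,z)\in K$. Now take $N$ isolated points of a slice of $D_m$. By
Proposition \ref{prop:dyn}(b) and Fubini's theorem, some $g=a_tr_\theta$ moves
at least $N/2$ of them into $K$. Their images are isolated in a slice of
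$D_m(gM)$. Hence $N\le2d$.

Let $A$ be the union of the $k$-dimensional components of $D_m$. Give $M$ a
smooth conformal metric of area one. By Wirtinger's formula, the volume of $A$
is the sum, over $|I|=k$, of the volumes of its projections to $M^I$ counted
with multiplicity. Almost every point of $A$ is a smooth point of $D_m$, and if
the projection has rank $k$ there, the point is isolated in its slice. So each
term is at most $2d$. Since $M^r\setminus M^{(r)}$ is analytic, Bishop's
theorem applies.
\end{proof}

\begin{lemma}\label{lem:torus}
If there is a curve of slope $t\in(0,1)$, then $M$ is a torus cover.
\end{lemma}

\begin{proof}
Let $p,q\colon C\to M$ be the two coordinates on the normalization of the
curve, so that $q^*\omega=t\,p^*\omega$. Comparing areas gives
$\deg q=t^2\deg p$. Thus $t^2\in\QQ$ and $\deg q\ne\deg p$. Put
\[
E_\pm=\ker(q^*\mp t\,p^*)\subset H^1(M;\CC).
\]
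The maps $p^*$ and $q^*$ are defined over $\QQ$ and preserve the Hodge
decomposition. So $E_\pm$ is spanned by the holomorphic forms it contains and
their conjugates. If $\eta$ is such a form, the meromorphic function
$f=(\eta/\omega)^2$ satisfies $f\circ q=f\circ p$. As $\deg q\neq\deg p$, it is
constant, and $\eta\in\CC\omega$. Therefore $E_+=\CC\omega\oplus\CC\bar\omega$
and $E_-=0$.

If $t$ were irrational, the automorphism $t\mapsto-t$ of $\QQ(t)$ would give
$\dim E_-=\dim E_+$. So $t\in\QQ$, and $E_+$ is spanned by two integral
classes. The periods of $\omega$ therefore lie in a group
$\Lambda=\ZZ c_1+\ZZ c_2$, which is a lattice because the area is positive.
Integrating $\omega$ gives the covering $M\to\CC/\Lambda$.
\end{proof}

\begin{lemma}\label{lem:point}
Suppose that $D_m$ contains tuples with a fixed first entry $x_0$ and
infinitely many different second entries. Then $m>0$ and $M$ is a torus cover.
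\end{lemma}

\begin{proof}
The compact analytic set $\overline{D_m}\cap\{x=x_0\}$ has finitely many
irreducible components. One of them, $V$, contains tuples of $D_m$ with
infinitely many values of $y$. Then $y\colon V\to M$ is onto, and the smooth
points of $V$ that lie in $D_m$ are open and dense in $V$. So there is a
nonempty open set $U$ of such points on which $y$ lies in a small flat disc
centered at $x_0$.

At every point of $U$, the radius from $x_0$ to $y$ contains some $b_j$. In
particular $m>0$. These are finitely many closed conditions, so a single $j$
works on some smaller connected open set. There, in the flat coordinate
centered at $x_0$, the holomorphic function $b_j/y$ takes values in $(0,1)$, so
it is a constant $t$. By the identity theorem $b_j^*\omega=t\,y^*\omega$ on
$V$, and by Remmert's proper mapping theorem the image of $V$ under $(y,b_j)$
is a curve of slope $t$. Apply Lemma \ref{lem:torus}.
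\end{proof}

\begin{corollary}\label{cor:curves}
If $m=0$, or if $M$ is not a torus cover, then the image of $\overline{D_m}$
under $(x,y)$ is a finite union of points and curves of real slope.
\end{corollary}

\begin{proof}
Let $V$ be one of the finitely many irreducible components of $\overline{D_m}$.
Near a generic point, $V$ lies in $D_m$ and is an affine subspace whose
direction is defined over $\RR$. Let $W\subset\CC^2$ be the projection of this
direction to the coordinates $(x,y)$. By Lemma \ref{lem:point} and the symmetry
between $x$ and $y$, the space $W$ contains neither axis. So $W$ is zero or a
line $y=\lambda x$ with $\lambda$ real and nonzero. As in the last proof, the
image of $V$ is then a point or a curve of slope $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $n=0$, or that $M$ is not a torus cover. Let $Y\subset M\times M$
be the union of the diagonal and the images of $\overline{D_m}$ for
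$m\le n|\Gamma|$. By Corollary \ref{cor:curves}, $Y$ is a finite union of
points and curves of real slope. If $BC(A,B)\le n$, the preimage of a blocking
set blocks every lift of $(A,B)$, so $\pi^{-1}(A)\times\pi^{-1}(B)\subset Y$.

Since $Q$ is not right-angled, the product of two of its reflections is a
rotation $\rho\in\Gamma$ other than $\pm1$. The lifts of $(A,B)$ are permuted
by $(1,\rho)$, so they lie in
\[
Y\cap(1,\rho)Y .
\]
The curves of $Y$ have real slopes and those of $(1,\rho)Y$ do not. Hence this
intersection is finite. This proves (i) and the ``if'' in (ii).

Conversely, let $f\colon M\to\CC/\Lambda$ be a translation covering. Given
$A,B$, let $F$ be the set of $z\in M$ such that $2f(z)=f(x)+f(y)$ for some
lifts $x$ of $A$ and $y$ of $B$. Then $|F|\le4|\Gamma|^2\deg f$. Any trajectory
from $A$ to $B$ contains one that visits $A$ and $B$ only at its ends, and the
midpoint of the latter lies in $\pi(F)\setminus\{A,B\}$. So every pair has
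$BC(A,B)\le4|\Gamma|^2\deg f$.
\end{proof}

\section{The case of right angles}

From now on all edges of $Q$ are horizontal or vertical. The only rotations in
$\Gamma$ are $\pm1$, and these keep slopes real. For simply connected tables,
topology can take the place of the missing rotation.

\begin{proof}[Proof of Theorem \ref{thm:right}(i)]
The quotient $P=M/\{\pm1\}$ is the double of $Q$, so it is a Riemann sphere.
Cut $Q$ along the vertical lines through its vertices, or along the horizontal
ones, and call the pieces \emph{strips}. The double of a strip is an open flat
cylinder in $P$. So any two points of $P$ over the same strip, equal or not,
are joined by a geodesic avoiding the vertices. All but finitely many points of
$Q$ lie in a strip, and therefore illuminate themselves.

Suppose then that infinitely many pairs with $A\ne B$ do not illuminate each
other. Their lifts lie in $\overline{D_0}\cap(1,-1)\overline{D_0}$. By
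Corollary \ref{cor:curves}, this intersection contains a curve of real slope
$\lambda$ that passes through one of these lifts. Its normalization $C$ has two
distinct nonconstant holomorphic maps $p,q\colon C\to P$. Since $D_0$ is closed
in $M^{(2)}$, we have:
\begin{itemize}
\item[$(*)$] if $p(c)\ne q(c)$ and neither point is a vertex, then no geodesic
avoiding the vertices joins them.
\end{itemize}

View $p$ and $q$ as meromorphic functions. Either $p-q$ has a zero, or it is
constant and they share their poles. In both cases $p(c_0)=q(c_0)$ for some
$c_0$. This point is a vertex, as otherwise $(*)$ fails near $c_0$.

Take polar coordinates $(s,\phi)$ on the cone at this vertex, with $\phi$
measured from an edge. Then $(s,\phi)$ and $(s,-\phi)$ lie over the same point
of $Q$. Because $\lambda$ is real, there is an integer $k$ such that, near
$c_0$, if $p=(s,\phi)$ then $q=(|\lambda|s,\phi+k\pi)$. The map $p$ is open, so
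we can take $s$ small and $\phi=-k\pi/2$. Then $p$ and $q$ lie over one
horizontal or vertical ray from the vertex. Being close to the vertex, they lie
over a single strip perpendicular to that ray. This contradicts $(*)$.
\end{proof}

For the counterexample let $Q$ be the square $[-4,4]^2$ with slits along
\[
\{y=0,\ |x|\le1\},\qquad\{y=0,\ 3\le|x|\le4\},\qquad\{x=0,\ 1\le|y|\le3\}.
\]
Here $x$ and $y$ are real coordinates; see Figure \ref{fig:slits}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.5]
\draw[very thick] (-4,-4) rectangle (4,4);
\draw[very thick] (-4,0)--(-3,0) (-1,0)--(1,0) (3,0)--(4,0)
                  (0,1)--(0,3) (0,-1)--(0,-3);
\fill (2.4,4) circle (4pt) node[above] {$A$};
\fill (-2.4,-4) circle (4pt) node[below] {$-A$};
\end{tikzpicture}
\caption{Wherever $A$ lies on the top edge, it does not illuminate $-A$.}
\label{fig:slits}
\end{figure}

\begin{proof}[Proof of Theorem \ref{thm:right}(ii)]
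Let $A=(a,4)$ with $0<a<4$. A trajectory from $A$ to $-A$ would cross each
coordinate axis an odd number of times. We show that this is impossible.

Fold the trajectory into $[0,4]^2$ by $(x,y)\mapsto(|x|,|y|)$, and unfold it to
the torus $\RR^2/8\ZZ^2$. It becomes a straight path from $(a,4)$ to
$(\pm a,4)$. The trajectory crosses the horizontal axis exactly when this path
meets $H$, and the vertical axis exactly when it meets $V$, where
\[
H=\big((1,3)\cup(5,7)\big)\times\{0\},\qquad
V=\{0\}\times\big((-1,1)\cup(3,5)\big).
\]
The path avoids the endpoints of $H$ and $V$, which are tips of slits. Both
sets are invariant under $z\mapsto-z$.

If the path ends at $(-a,4)$, then $z\mapsto-z$ reverses it. Its midpoint is a
fixed point of this map, and $H$ contains no such point. So the path meets $H$
an even number of times.

Otherwise the path runs some number of times around a simple closed geodesic
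with holonomy $8(j,k)$, where $j,k$ are coprime integers. It suffices to show
that this geodesic meets $H$ or $V$ an even number of times. It is invariant
under translation by $4(j,k)$. If $k$ is even, this is translation by $(4,0)$,
which preserves $H$ and pairs up the crossings with $H$. If $j$ is even, the
same holds for $V$.

Finally let $j$ and $k$ be odd. The closed geodesics in this direction are
\[
L_c=\{kx-jy\equiv c \pmod 8\},\qquad c\in\RR/8\ZZ .
\]
If $c$ is an odd integer, $L_c$ contains exactly one endpoint of $H$ and one of
$V$. For other $c$ it contains none. So the parity of
$|L_c\cap H|+|L_c\cap V|$ is the same for all these other $c$. The map
$z\mapsto-z$ preserves $L_0$ and fixes only its points $(0,0)$ and $(4,4)$.
Neither lies in $H$, and only the first lies in $V$. Hence the sum is odd for
$c=0$, and so for our geodesic. One of its two terms is therefore even.
\end{proof}

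\end{document}
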